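\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\tS}{\tilde S}
\newcommand{\tA}{\tilde A}

\title{Minimal Polynomials in Modular Spin Representations\\ of Symmetric and Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge5$, we find the minimal polynomial of every element of the double covers $\tS_n$ and $\tA_n$ in every irreducible spin representation in odd characteristic. For $n\ge18$ the answer does not depend on the characteristic, and this bound is sharp. We also prove an exponential bound for spin Brauer characters at long cycles.
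\end{abstract}

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p>2$, and let $G$ be $\tS_n$ or $\tA_n$. Prasad, Velmurugan and Staroletov~\cite{PVS} found the minimal polynomials of the elements of $G$ in its irreducible complex spin representations. We solve the same problem over $F$, with no restriction on the order of the element (Theorems~\ref{thm:S} and~\ref{thm:A}). Their infinite families of exceptions persist, and only finitely many new exceptions appear, for all primes together. There are no spin representations in characteristic $2$, so every characteristic is now covered.

The question belongs to a programme that started with Hall and Higman~\cite{HH} and was formulated in~\cite{TZ}.

\begin{problem}[Tiep--Zalesskii]\label{prob:TZ}
Find the irreducible representations $\rho$ and elements $g$ of a finite group $G$ for which $\rho(g)$ is not scalar and has minimal polynomial of degree smaller than the order of $gZ(G)$.
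\end{problem}

Over $\mathbb C$, this was settled for $S_n$ and $A_n$ by Staroletov~\cite{Sta} and for their double covers in~\cite{PVS}. In characteristic $p$, Wales~\cite{Wales} treated $3$-cycles in spin representations, and Kleshchev and Zalesski~\cite{KZ} treated elements of order $p$. Thompson~\cite{Tho} studied $q$-cycles in $A_q$ for primes $p<q<2p$. Cycles of large prime length $q\neq p$ are the main obstacle to a general result. They lie in no proper Young subgroup or wreath product, and the Brauer characters are unknown.

We use the cover $\tS_n$ of~\cite{PVS}, in which transpositions lift to elements of order $4$, and write $-1$ for the central involution. An irreducible spin $FG$-module is \emph{basic} if it occurs in the reduction of a complex module labelled by $(n)$. It is \emph{second basic} if it is not basic and occurs in the reduction of one labelled by $(n-1,1)$.

Throughout, $g$ has cycle type $\alpha$, and we put
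\[
k=\lcm(\alpha),\qquad \varepsilon=g^k\in\{\pm1\},\qquad f_d=x^d-\varepsilon .
\]
A part $q$ of $\alpha$ is \emph{isolated} if $q\in\{3,5\}$ and no other part is divisible by $q$.

\begin{theorem}\label{thm:S}
Let $n\ge5$, let $V$ be an irreducible spin $F\tS_n$-module, and let $g\in\tS_n$. If $(p,V,\alpha)$ is an entry of Table~\ref{tab:ss} or~\ref{tab:other}, and either $g$ is odd or the entry is starred, then the minimal polynomial of $g$ on $V$ is as described there. Otherwise it is
\begin{enumerate}
\item $f_k/f_{k/q}$, if $V$ is basic and $q$ is the only isolated part;
\item $f_kf_{k/15}/(f_{k/3}f_{k/5})$, if $V$ is basic and both $3$ and $5$ are isolated;
\item $f_k/f_{k/15}$, if $V$ is second basic and both $3$ and $5$ are isolated;
\item $f_k$, in all other cases.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:A}
Let $n\ge5$, let $V$ be an irreducible spin $F\tA_n$-module, and let $g\in\tA_n$. If $(p,V,\alpha)$ is an entry of Table~\ref{tab:ss} or~\ref{tab:other}, then the minimal polynomial of $g$ on $V$ is as described there. Otherwise it is given by \textup{(1)--(4)} of Theorem~\ref{thm:S}.
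\end{theorem}

Thus (1)--(4) hold without exception for $n\ge18$. They already hold for $n\ge10$ if $p\nmid n$, and for $n\ge8$ if $V$ is not basic. The last exception has $n=p=17$: an element of type $(9,8)$ has only $69$ distinct eigenvalues on a basic module.

The obstacle at prime cycles is removed by the following estimate. For odd $m$ prime to $p$, let $r_m$ be the maximum of $|\phi(c)|/\phi(1)$, where $c$ is an $m$-cycle and $\phi$ runs over the spin Brauer characters of $\tS_m$.

\begin{theorem}\label{thm:r}
If $a,b,d$ and $a+b+d$ are positive, odd and prime to $p$, then $r_{a+b+d}\le r_ar_br_d$. Moreover, $r_m\le2^{1-m/3}$ for all odd $m$ prime to $p$.
\end{theorem}

Section~\ref{sec:pre} collects the tools, and Section~\ref{sec:char} estimates Brauer characters. Cycles are treated in Section~\ref{sec:cyc} and elements of odd order in Section~\ref{sec:odd}. Section~\ref{sec:main} proves the main theorems. The plan of starting with cycles, and of handling composite lengths through wreath products, is that of~\cite{PVS}. For $n\le10$ we use the published character tables~\cite{Atlas,MAtlas}.

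\section{Preliminaries on Spin Modules}\label{sec:pre}

All modules are finite-dimensional spin modules, and $\tS_n$ is regarded as a subset of the twisted group algebra $T_n$. For $B\subseteq\{1,\dots,n\}$, we write $\tS_B$, $\tA_B$, $T_B$ for the objects supported on $B$. Elements with disjoint supports anticommute if both are odd, and commute otherwise. Hence the image and the eigenspaces of an even element of $T_B$ are stable under elements supported outside $B$.

\subsection{Norm elements}

Put $H_g=\langle\tA_n,g\rangle$. For an $H_g$-module $V$, let $V'$ be $V\otimes\sgn$ if $g$ is odd, and the conjugate of $V$ by an odd element if $g$ is even. In both cases $\hat V=V\oplus V'$ is an $\tS_n$-module. It is \emph{self-associate}, that is, isomorphic to $\hat V\otimes\sgn$.

A \emph{normalization} of $g$ is an element $\gamma=\theta^{-1}g$, where $\theta\in F$ and $\theta^k=\varepsilon$. Put
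\[
N(\gamma)=1+\gamma+\dots+\gamma^{k-1}.
\]
Then $N(\gamma)V\ne0$ if and only if $\theta$ has the same multiplicity in the minimal polynomial of $g$ as in $f_k$. We call $g$ \emph{full} on $V$ if its minimal polynomial is $f_k$, that is, if $F[g]\subseteq T_n$ acts faithfully. Fullness passes from $g$ to its powers, and from a subquotient of $V$ to $V$.

For an odd prime $q$, call $\gamma$ \emph{$q$-principal} if its $q$-part lies in $\tS_n$. This is automatic for $q=p$. If $q$ divides $k$ exactly once, it means that $\theta^{k/q}=\varepsilon$.

Write $e_q=N(u)$, where $u\in\tS_n$ is a $q$-cycle of order $q$. In products such as $e_3e_5$ or $e_5e_5'$, the supports are understood to be disjoint. Let $e_\gamma$ be the product of the $e_q$, formed from the $q$-part of $\gamma$, over the isolated parts $q$ for which $\gamma$ is $q$-principal. Then $e_\gamma$ divides $N(\gamma)$. Our main task is to show that, outside the tables,
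\begin{equation}\label{eq:crit}
e_\gamma V\ne0\quad\Longrightarrow\quad N(\gamma)V\ne0 .
\end{equation}

\begin{lemma}\label{lem:split}
Let $g,h_1,\dots,h_l\in\tS_n$ commute, and let $\gamma$ be a normalization of $g$. There are normalizations $\gamma_i$ of $h_i$ such that $\Gamma=\langle\gamma,\gamma_1,\dots,\gamma_l\rangle$ meets $F^\times$ trivially. The sum $N(\Gamma)$ of the elements of $\Gamma$ is divisible by $N(\gamma)$.
\end{lemma}

\begin{proof}
Since $F^\times$ is divisible, the projection $F^\times\times\langle\gamma\rangle\to F^\times$ extends to the abelian group $F^\times\langle g,h_1,\dots,h_l\rangle$. Let $\Gamma$ be the kernel.
\end{proof}

\begin{lemma}\label{lem:sym}
Let $\gamma$ be a normalization of $g$.
\begin{enumerate}
\item Let $k$ be even and let $M$ be self-associate. The minimal polynomial of $g$ on $M$ is $\mu(x^2)$, where $\mu$ is that of $g^2$. In particular, $N(\gamma)M\neq0$ if and only if $N(\gamma^2)M\ne0$. Also $e_{\gamma^2}=e_\gamma$.
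\item Let $V$ be an $H_g$-module. Suppose that $\alpha$ has two equal parts, or that
\begin{quote}
\textup{(P)} an odd prime $q$ divides exactly one part, $q^2\nmid k$, and $\gamma$ is $q$-principal.
\end{quote}
Then $N(\gamma)V\ne0$ if and only if $N(\gamma)\hat V\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operators $g$ and $-g$ on $M$ are similar. For odd $g$ this is self-associateness, and an even $g$ anticommutes with each of its cycles of even length. Finally, $g$ and $g^2$ have the same isolated parts.

(2) It suffices to conjugate $N(\gamma)$ to $N(-\gamma)$ if $g$ is odd, and to centralize it by an odd element if $g$ is even. When $\alpha$ has equal parts, Schur's description of the conjugacy classes gives this~\cite[Section~2]{Ste}.

Assume (P), and let $c$ be the cycle of $g$ of length $qd$. Identify its support with $\mathbb Z/q\times\mathbb Z/d$, and let $t$ lift multiplication of the first coordinate by a primitive root. Then $\sgn t=(-1)^d$, and $t$ normalizes the group generated by the $q$-part of $\gamma$. Let $\gamma'$ be the $q'$-part. If $d$ is odd, then $t\gamma't^{-1}=\sgn(g)\gamma'$, as required. If $d$ is even, then $t$ cyclically permutes $q-1$ anticommuting $d$-cycles of $\gamma'$ and centralizes its other cycles, so $t\gamma't^{-1}=-\gamma'$. We then use $t$ for odd $g$, and $tc$ for even $g$.
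\end{proof}

\subsection{Basic modules}

The algebra $T_n$ contains scalar multiples $[i,j]=-[j,i]$ of the lifted transpositions, with $[i,j]^2=1$ and $h[i,j]h^{-1}=\sgn(h)[hi,hj]$. The Jucys--Murphy elements $L_j=\sum_{i<j}[i,j]$ anticommute. The element $Z_n=L_1^2+\dots+L_n^2$ is central, and acts as $\sum_i\binom{\lambda_i+1}3$ on a complex module labelled by $\lambda$; see~\cite[Chapters~13 and~22]{Kle}.

Give $F^n$ the standard bilinear form, and let $E$ be its sum-zero subspace. Since $[1,2]+[2,3]+[3,1]=[1,2]e_3$, the quotient $T_n/(e_3)$ is the Clifford algebra $\Cl(E)$, with $v^2=(v,v)/2$. Hence an irreducible module is killed by $e_3$ if and only if it is basic (cf.~\cite{Wales}). The radical of $E$ is nonzero exactly when $p\mid n$, and it acts as zero on basic modules. We write $\Cl_0$ for the even part, $J_a$ for a unipotent Jordan block of size $a$, and $a_p$ for the $p$-part of $a$.

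\begin{lemma}\label{lem:spec}
Let $V$ be a basic $H_g$-module and $p\nmid k$. Suppose that $\alpha=(n)$, or that $\alpha$ has two parts and $p\mid n$. Let $\lambda_1^{\pm1},\dots,\lambda_r^{\pm1}$ be the eigenvalues of $g$ on $F^n$ other than $\pm1$. Let $\Sigma_+$ and $\Sigma_-$ consist of the products $\lambda_1^{\pm1/2}\cdots\lambda_r^{\pm1/2}$ with an even and an odd number of minus signs, respectively. Up to an overall sign, the spectrum of $g$ on $V$ is $\Sigma_+$ or $\Sigma_-$ if $k$ is odd, and $\sqrt{-1}\,(\Sigma_+\cup-\Sigma_-)$ if $k$ is even.
\end{lemma}

\begin{proof}
The element $g$ fixes no nonzero vector of $E/\operatorname{rad}E$. In the Clifford algebra of this space, $g=\xi g_0$, where $g_0\in\operatorname{Spin}_{2r}$ and $\xi$ is the product of at most two orthogonal vectors of square $-1$ spanning the $(-1)$-eigenspace. The spectra of $g_0$ on the half-spin modules are $\Sigma_\pm$, up to a common sign. If $k$ is odd, then $V$ is one of these modules. Otherwise $V$ is their sum, and $\xi$ acts on them as $\sqrt{-1}$ and $-\sqrt{-1}$.
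\end{proof}

\begin{lemma}\label{lem:cliff}
\begin{enumerate}
\item If $\alpha$ has parts $a,b$ with $a_p>b_p$, then $E$ has a nondegenerate subspace of dimension $a_p$ with a basis permuted cyclically by $g$.
\item Let $U$ be a nondegenerate space whose dimension $d\in\{3,5,9\}$ is a power of $p$, and let an isometry $\sigma$ permute a basis cyclically. Suppose that a unipotent operator $\rho$ on a nonzero $\Cl_0(U)$-module induces $\sigma$ by conjugation. Then $\rho$ has a Jordan block of size at least $2$, $4$, $9$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a standard basis vector from each of the two cycles, average each over the $p'$-part of $g$, and let $v\in E$ be the difference. The Gram matrix of the vectors $g^jv$, $0\le j<a_p$, is circulant with row sum $(a/a_p)^{-1}\ne0$. A circulant matrix of $p$-power size with nonzero row sum is invertible.

(2) We may assume that the module is the simple module $S$, of dimension $2,4,16$. Since $\operatorname{End}S\cong\Lambda^{\rm even}U$, the centralizer of $\rho$ has dimension equal to the number of $\sigma$-orbits on subsets of even size, namely $2,4,30$. If the block sizes are $a_1\ge a_2\ge\cdots$, this dimension is $\sum(2i-1)a_i\ge3\dim S-2a_1$.
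\end{proof}

\subsection{Recognizing basic and second basic modules}

We need two known results. The second is a special case of the classification in~\cite{KZ}.

\begin{theorem}[{\cite[Lemma~3.7]{KT}}]\label{thm:KT}
Let $V$ be an irreducible $\tA_n$-module and $7\le m\le n$. If all composition factors of $V|_{\tA_m}$ are basic, then so is $V$. If $m\ge8$ and all are basic or second basic, then so is $V$.
\end{theorem}

\begin{theorem}[\cite{KZ}]\label{thm:KZ}
Let $n\ge7$. An element $u$ of order $p$ is full on an irreducible $\tA_n$-module $V$, unless $u$ is a $p$-cycle, $V$ is basic, and either $p\le5$ or $n=p=7$.
\end{theorem}

\begin{lemma}\label{lem:green}
Let $p\ge5$, let $u$ be a $p$-cycle of order $p$, and let $V$ be an irreducible $\tA_n$-module. If $n\le p+1$, then $u$ has at most one Jordan block of size less than $p$. If $(n,p)=(8,5)$, the same holds on each eigenspace of a $3$-cycle disjoint from $u$.
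\end{lemma}

\begin{proof}
Let $K$ be the normalizer of $\langle u\rangle$. By the Green correspondence, $V|_K$ is the sum of a projective module and at most one uniserial module $U$~\cite{Alp}. So $U/(u-1)U$ is simple. In the first case $K/\langle u\rangle$ is abelian. In the second, it is the semidirect product of the group generated by the $3$-cycle with an abelian group, so the $3$-cycle has no repeated eigenvalue on a simple module.
\end{proof}

\begin{lemma}\label{lem:seg}
Let $q\in\{3,5\}$, $q\ne p$ and $n\ge q+3$. Let $M$ be an $\tS_n$-module with $W=e_qM\ne0$, and let $C$ be the complement of the support of $e_q$.
\begin{enumerate}
\item No $3$-cycle in $\tS_C$ acts trivially on $W$.
\item Suppose that $e_3\in T_C$ kills $W$. Then $T_C/(e_3)$ acts faithfully on $W$. If also $(n,p)=(8,3)$, then $Z_8$ acts on $W$ as $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the support be $\{1,\dots,q\}$. For $a\in C$, the element $v_a=\sum_{i\le q}[i,a]$ preserves $W$. In characteristic zero, $e_3$ is nonzero only on the $\tS_3$-modules labelled $(2,1)$, and $e_5$ only on the $\tS_5$-module labelled $(4,1)$. The branching rule and $v_{q+1}^2=Z_{q+1}-Z_q$ give the integral identities
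\[
(v_a^2-3)e_3=0,\qquad (v_a^2-1)(v_a^2-10)e_5=0,\qquad Z_5e_5=10e_5 .
\]
So $v_a$ is invertible on $W$. For distinct $a,b\in C$, we have $[a,b]v_a=-v_b[a,b]$, and $v_b+[a,b]$ anticommutes with $v_a$. Therefore
\[
y_{ab}:=(v_b-v_a)[a,b]=v_av_b+v_bv_a=v_b[a,b]+[a,b]v_b .
\]
If $v_a=v_b$ on $W$, this gives $2v_a^2=0$. Hence $v_a\ne v_b$ and $y_{ab}\ne0$ on $W$. This proves (1).

For (2), we compute on $W$. We have
\[
0=([a,b]+[b,c]+[c,a])v_a=-v_b[a,b]-v_a[b,c]-v_c[c,a]=y_{ac}-y_{ab}.
\]
Thus $y=y_{ab}$ does not depend on $a,b$. The annihilator of $W$ in $T_C/(e_3)$ is graded, because an odd element of $\tS_q$ commutes with $e_q$. This Clifford algebra has a proper nonzero graded ideal only if $p$ divides $|C|$, and then the ideal is generated by $r=\sum_{a\in C\setminus\{b\}}[a,b]$. But $v_br+rv_b=-y\ne0$, so $W$ is faithful.

Finally, $y^2=(v_b-v_a)^2=v_a^2+v_b^2-y$ for all pairs, so all $v_a^2$ are equal. For $(n,p)=(8,3)$ we obtain
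\[
Z_8=10+v_6^2+(v_7^2+y+1)+(v_8^2+2y+3)=2.\qedhere
\]
\end{proof}

Table~\ref{tab:char} lists Brauer character values for $n\le7$. We also use the following data from~\cite{MAtlas}. Values are taken at elements of odd order, and the first two characters in each list are basic and second basic.
\begin{itemize}
\item $\tA_8$, $p=3$: the degrees are $8,24,48$, with values $-2,-1,3$ at a $5$-cycle. The last character occurs in the reduction of the one labelled $(6,2)$.
\item $\tA_8$, $p=5$: the degrees are $8,24,32,48$, with values $-4,-6,2,6$ at a $3$-cycle.
\item $\tA_8$, $p=7$: the degrees are $8,16,48,56$, and the characters of degree $48$ and $56$ lift to characteristic zero.
\item $\tA_{10}$, $p=3$: the degrees are $16,48,216,320$, with values $-4,-2,-4,10$ at a $5$-cycle and $1,-2,1,0$ at type $(5,5)$.
\end{itemize}
In the last case, let $\zeta\ne1$ be a fifth root of unity. The joint eigenvalues $(1,1)$ and $(1,\zeta)$ of two disjoint $5$-cycles then have multiplicities
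\begin{equation}\label{eq:ten}
(0,0),\quad(0,2),\quad(8,8),\quad(16,14).
\end{equation}

\begin{lemma}\label{lem:level}
Let $V$ be an irreducible $\tA_n$-module, $n\ge5$.
\begin{enumerate}
\item $e_5V=0$ if and only if $V$ is basic, or $n\le6$ and $\dim V=4$.
\item For $n\ge8$, $e_3e_5V=0$ if and only if $V$ is basic or second basic. In that case also $e_3e_3'V=0$.
\item If $p=3$, $n\ge10$ and $e_5e_5'V=0$, then $V$ is basic or second basic.
\end{enumerate}
\end{lemma}

\begin{proof}
The vanishing on basic and second basic modules holds in characteristic zero by the shifted Littlewood--Richardson rule~\cite{Ste}, and it survives reduction. For the rest, Theorem~\ref{thm:KT} lets us assume $n\le7$ in (1), $n=8$ in (2), and $n=10$ in (3).

Part (1) now follows from Table~\ref{tab:char} if $p\ne5$, and from Theorem~\ref{thm:KZ} and Lemma~\ref{lem:green} if $p=5$. Part (3) follows from~\eqref{eq:ten}.

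In (2), suppose that $V$ is neither basic nor second basic. If $p\ge7$, then $V$ lifts, and an element of order $15$ has eigenvalue $1$ by~\cite{PVS}. If $p=5$, then $\dim e_3V$ is $12$ or $20$, and Lemma~\ref{lem:green} applies. If $p=3$, then $Z_8$ acts as $36=0$, and Lemma~\ref{lem:seg}(2) applies.
\end{proof}

Put $s=4$ if $p\ne3$, and $s=5$ if $p=3$. The non-basic irreducible $T_s$-modules are projective. Let $\beta$ be the central idempotent of $T_s$ that kills them and acts as $1$ on the basic ones. It is even. We write $\beta'$ for a conjugate with disjoint support.

\begin{lemma}\label{lem:beta}
Let $V$ be an irreducible $\tA_n$-module, $n\ge s$.
\begin{enumerate}
\item $(1-\beta)V=0$ if and only if $V$ is basic.
\item Let $n=s+2$. Let $u$ have odd order and type $(3,3)$ if $p\ne3$, or $(7)$ if $p=3$. Then $N(u)V=0$ if and only if $\beta V=0$. This happens exactly when $V$ has character $4_b$ or degree $6$, respectively.
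\item If $n\ge s+3$, then $\beta V\ne0$.
\item If $n\ge s+5$ and $V$ is not basic, then $\beta(1-\beta')V\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $1-\beta$ generates the same ideal as $e_3$ if $p\ne3$, and as $e_5$ if $p=3$. This gives (1).

The equality $\beta V=0$ means that the character ratio is $1/4$ at a $3$-cycle if $p\neq3$, and $1/6$ at a $5$-cycle if $p=3$. So (2) and (3) follow from the listed values for $n=s+2$ and $n=s+3$.

For $p=3$, it suffices to prove (4) when $n=10$. If $\beta(1-\beta')V=0$, the first multiplicity in~\eqref{eq:ten} is twice the second, so $V$ is basic. For $p\ne3$, this equality gives $\beta=\beta\beta'=\beta'$ on $V$ for any two disjoint $4$-sets. The disjointness graph on $4$-sets is connected for $n\ge9$. Hence $\beta$ commutes with $\tA_n$ on $V$ and is scalar, contrary to (1) and (3).
\end{proof}

\section{Estimating Brauer Character Values}\label{sec:char}

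\subsection{Proof of Theorem~\ref{thm:r}}

We use the neutral fermion model of Schur's $Q$-functions~\cite{Jing}. Its connection with modular spin representations appears in~\cite{LT}; see also~\cite{Kle}.

Let $P_1,P_3,\dots$ be the odd power sums, and put $D_a=\frac a2\,\partial/\partial P_a$. Define operators on $\mathbb C[P_1,P_3,\dots]$ by
\[
\sum_{j\in\mathbb Z}\Phi_jz^j=\exp\Big(\sum_{a\text{ odd}}\frac2aP_az^a\Big)\exp\Big(-\sum_{a\text{ odd}}z^{-a}\frac{\partial}{\partial P_a}\Big).
\]
The elements $Q_\lambda=\Phi_{\lambda_1}\Phi_{\lambda_2}\cdots1$, for strict partitions $\lambda$, form a basis, and
\[
\Phi_i\Phi_j+\Phi_j\Phi_i=2(-1)^i\delta_{i,-j},\qquad[D_a,\Phi_j]=\Phi_{j-a}.
\]
For $d>0$ and $f:\mathbb Z\to\mathbb C$, set
\[
W_d(f)=\frac14\sum_{i+j=d}(-1)^jf(i-j)\Phi_{-i}\Phi_{-j}.
\]
This sum is finite on each vector. For odd $d$ we have $W_d(1)=D_d$, because both operators kill $1$ and have the same commutators with all $\Phi_j$. For odd $a$, the relations give $[D_a,W_d(f)]=W_{a+d}\big(f(\cdot-a)-f(\cdot+a)\big)$. Hence, for odd $a$ and $b$,
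\begin{equation}\label{eq:comm}
[D_b,[D_a,W_d(f)]]=W_{a+b+d}(f^*),
\end{equation}
where $f^*(t)=f(t+a+b)+f(t-a-b)-f(t+a-b)-f(t-a+b)$.

To an irreducible $\tS_n$-module $L$ with Brauer character $\phi$, attach
\[
\chi_L=\sum_\mu2^{(n+\ell(\mu))/2}z_\mu^{-1}\frac{\phi(\sigma_\mu)}{\phi(1)}P_\mu .
\]
Here $\mu$ runs over the partitions of $n$ into odd parts prime to $p$, $z_\mu$ is the centralizer order in $S_n$, and $\sigma_\mu$ is Schur's representative, a product of standard lifts of cycles. Let $\mathcal K_n$ be the set of sums $\sum_Lc_L\chi_L$ with $\sum_L|c_L|\le1$. In particular, $\mathcal K_0$ is the unit disc.

Give $Q_\lambda$ the weight $\sum_i\epsilon_{\lambda_i}$, where $\epsilon_1,\dots,\epsilon_{(p-1)/2}$ are linearly independent, $\epsilon_0=0$, and $\epsilon_{i+p}=\epsilon_i=-\epsilon_{-i}$. Then $\Phi_j$ adds $\epsilon_j$ to the weight.

Each $\chi_L$ is homogeneous for the weight. Indeed, $\phi$, extended by zero, is a linear combination of the ordinary characters in its block. By Schur's character formula~\cite[Section~7]{Ste}, $\chi_L$ is a combination of the corresponding $Q_\lambda$. These $\lambda$ have a common $p$-bar core~\cite{Hum}, and removing a $p$-bar preserves the weight. Consequently, $\mathcal K_n$ is stable under multiplying weight components by scalars of modulus at most $1$.

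Let $d$ be odd and prime to $p$, and let $f$ be even and $p$-periodic with $|f|\le1$. We claim that
\begin{equation}\label{eq:norm}
W_d(f)\mathcal K_n\subseteq2^{(d-1)/2}r_d\,\mathcal K_{n-d}.
\end{equation}
Decompose $L$ into composition factors for $\tA_d\tA_{n-d}$, and average each factor of each character under $\tS_d$ or $\tS_{n-d}$. This writes $\phi(\sigma_{(d)}\sigma_\nu)/\phi(1)$ as a convex combination of products of character ratios of $\tS_d$ and $\tS_{n-d}$. Differentiating $\chi_L$ gives~\eqref{eq:norm} for $f=1$. Next, if $i+j\not\equiv0\pmod p$, then $\epsilon_i+\epsilon_j$ determines the unordered pair $\{i,j\}$ modulo $p$, and hence $f(i-j)$. So $W_d(f)\chi_L$ arises from $D_d\chi_L$ by multiplying weight components by values of $f$. This proves the claim.

Now let $n=a+b+d$, and suppose that the constant $D_n\chi_L=2^{(n-1)/2}\phi(\sigma_{(n)})/\phi(1)$ is nonzero. Then $\chi_L$ has weight $\epsilon_i+\epsilon_j$ with $i+j=n$. Put $t=i-j$. Since $f^*$ is even and $p$-periodic, $W_n(f^*)\chi_L=f^*(t)D_n\chi_L$.

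We may choose $f$ with $|f^*(t)|\ge2$. To see this, view $f^*(t)$ as an integer combination of the values of $f$ on $(\mathbb Z/p)/\{\pm1\}$. The coefficients sum to zero. They do not all vanish, since the $\mathbb F_p$-valued function $f(t)=t^2$ gives $8ab\ne0$. So their absolute values sum to at least $2$.

Applying~\eqref{eq:norm} to the four terms of~\eqref{eq:comm}, we get
\[
2\cdot2^{(n-1)/2}\,\frac{|\phi(\sigma_{(n)})|}{\phi(1)}\le4\cdot2^{(n-3)/2}r_ar_br_d .
\]
Hence $r_n\le r_ar_br_d$.

For the second assertion, note that $r_1,r_3\le1$. Table~\ref{tab:char} gives $r_5=1/4$ and $r_7\le1/6$, whenever these are defined. Let $p\ne5$. Then $r_9\le r_5r_3r_1\le1/4$. For $m\ge11$, one of $m-6$ and $m-10$ is prime to $p$, so $r_m\le r_{m-6}/4$ or $r_m\le r_{m-10}/16$. The bound follows by induction.

Let $p=5$. Then $r_7=1/8$. The irreducible spin Brauer characters of $\tS_9$ have degrees $16,56,96,160,168,240$ and values in $\{0,\pm1\}$ at a $9$-cycle~\cite{MAtlas}. Thus $r_{13}\le r_{11}\le r_9\le1/16$. For $m\ge17$, use $r_m\le r_{m-8}/8$ or $r_m\le r_{m-14}/64$. \qed

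\medskip
For $p\ne5$ we also have $r_{11}\le r_5^2$, and either $r_{13}\le r_{11}$ or $r_{13}\le r_5^2r_3$. So $r_{11},r_{13}\le1/16$ for all $p$. Together with Theorem~\ref{thm:r}, this gives
\begin{equation}\label{eq:small}
r_m<1/(m-1)\qquad\text{for odd }m\ge11\text{ prime to }p.
\end{equation}

\subsection{Difference characters}

\begin{proposition}\label{prop:diff}
Let $c\in\tS_m$ be an $m$-cycle, where $m\ge5$ and $p\nmid m$. Let $V$ be an irreducible $H_c$-module, and let $\phi,\phi'$ be the Brauer characters of $V,V'$. Then
\[
|\phi(c)-\phi'(c)|\le\sqrt m\;2^{(3-m)/2}\,\phi(1).
\]
The inequality is strict if $V$ is not basic.
\end{proposition}

\begin{proof}
We work over a large enough complete discrete valuation ring $\mathcal O$ of characteristic zero with residue field $F$. Define $y_2,\dots,y_m$ by $y_j=L_j$, except that for $p\mid j$ we put
\[
y_j=[j,j+1],\qquad y_{j+1}=\sum_{i<j}\big([i,j]+[i,j+1]\big).
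\]
These elements anticommute. Their squares are $Z_j-Z_{j-1}$ in the first case, and $1$ and $Z_{j+1}-Z_{j-1}-1$ in the second. So the squares lie in the commutative algebra $R=\mathcal O[Z_j:p\nmid j]$, which centralizes all the $y_i$. On a basic module they act as the units $\binom j2$, $1$ and $j^2-1$.

For $p\nmid j$, put $Y_j=y_2\cdots y_j$. The transpositions in each term form a tree, so $Y_j$ is a combination of $j$-cycles. Let $\iota$ be the primitive idempotent of $R$ acting as $1$ on the basic modules. By Hensel's lemma, there is $h\in\iota R$ with $(Y_mh)^2=\iota$.

Call a linear form $\tau$ on $T_j$, in characteristic zero, a \emph{twisted trace} if it vanishes on elements of parity $j$ and $\tau(waw^{-1})=\sgn(w)^j\tau(a)$ for $w\in\tS_j$. Twisted traces are spanned by the forms $\tau_U=\operatorname{tr}_U-\operatorname{tr}_{U'}$, where $U$ is irreducible for $\tA_j$ if $j$ is odd, and for $\tS_j$ if $j$ is even. By Schur's formulas~\cite[Section~7]{Ste}, $\tau_U$ vanishes on $j$-cycles unless $U$ is basic. Hence $\tau(Y_jZ_j^e)=\binom{j+1}3^e\tau(Y_j)$ for every twisted trace.

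If $\tau$ is a twisted trace on $T_m$ and $Z$ is a monomial in the $Z_i$ with $i>j$, then $a\mapsto\tau(ay_{j+1}\cdots y_mZ)$ is a twisted trace on $T_j$. So in $\tau(Y_mh)$ we can replace the $Z_j$ by their basic values, in increasing order of $j$. It follows that $\tau_U(Y_mh)$ is a multiple of $\tau_U(Y_m)$, and vanishes for non-basic $U$. For basic $U$, the element $Y_m$ is the product of an orthogonal basis of $E$. Thus $Y_mh$ acts on $U$ and $U'$ as $1$ and $-1$, in some order.

For an $H_c$-module $U$ in either characteristic, let $d(U)$ be the multiplicity of the eigenvalue $1$ of $Y_mh$, minus that of $-1$. Comparing with Schur's value for the basic module, we find a constant $\kappa$ such that, in characteristic zero,
\[
\tau_U(c)=\kappa\,\big(d(U)-d(U')\big),\qquad|\kappa|=\sqrt m\;2^{(1-m)/2}.
\]
Both sides are additive and compatible with reduction. The decomposition map is surjective, so $\phi(c)-\phi'(c)=\kappa(d(V)-d(V'))$. Since $|d(V)|\le\dim\iota V$, the inequality follows.

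Suppose that $V$ is not basic. On $(1-\beta)V\ne0$, the element $y_3^2$ is singular if $p\ne3$, and $y_5^2$ is singular if $p=3$. Hence $\iota V\ne V$.
\end{proof}

\section{Minimal Polynomials of Cycles}\label{sec:cyc}

Call $m$ \emph{good} if an $m$-cycle $c\in\tS_m$ is full on every nonzero $H_c$-module.

\begin{theorem}\label{thm:cyc}
Every $m\ge10$ is good.
\end{theorem}

In the proof, $V$ is an irreducible $H_c$-module with Brauer character $\phi$.

\subsection{Cycles of prime length}

Let $m\ge11$ be prime, and let $c$ have order $m$. If $m=p$, apply Theorem~\ref{thm:KZ}. Otherwise $\phi(c^j)=a_0+\left(\frac jm\right)a_1$ for $m\nmid j$, where $a_0$ and $a_1$ are $(\phi(c)\pm\phi'(c))/2$. The eigenvalue $1$ has multiplicity $(\phi(1)+(m-1)a_0)/m$, which is positive by~\eqref{eq:small}. A quadratic Gauss sum has modulus $\sqrt m$. So, by Proposition~\ref{prop:diff}, every other $m$th root of unity has multiplicity at least
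\[
\frac{\phi(1)}m\big(1-r_m-m\,2^{(1-m)/2}\big)>0 .
\]
Thus $m$ is good.

\subsection{Cycles of composite length}

Let $m=ad$. Let $K$ be the central product of the $d$ copies of $\tA_a$ on the orbits of $c^d$. Conjugation by $c^d$ acts on each copy as an $a$-cycle $w$. Take an irreducible $K$-submodule $Y=Y_1\otimes\dots\otimes Y_d$ of $V$, and let $e\geq1$ be minimal with $c^eY\cong Y$.

The sum of all submodules isomorphic to $Y$ has the form $Y\otimes R$, and $c^e$ acts on it as a tensor product of operators. Choosing an eigenvector in $R$, we may assume that $c^eY=Y$. The sum of the $c^iY$, $0\le i<e$, is direct. Therefore
\begin{equation}\label{eq:ind}
c\text{ is full on }V\text{ whenever }c^e\text{ is full on }Y.
\end{equation}
The element $c^e$ permutes the tensor factors in cycles of length $l=d/\gcd(d,e)$. By Schur's lemma, it acts, up to a scalar, as a tensor product over these cycles of operators
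\begin{equation}\label{eq:shift}
\sigma(v_1\otimes\dots\otimes v_l)=w^jv_l\otimes v_1\otimes\dots\otimes v_{l-1}.
\end{equation}
Here $j=el/d\in\{1,2\}$, and $j=1$ if $a$ is odd. The factor concerned extends to $\langle\tA_a,w^j\rangle$.

\begin{lemma}\label{lem:mult}
If $a\ge10$ is good, then so is $ad$.
\end{lemma}

\begin{proof}
The operator $w^j$ in~\eqref{eq:shift} is full. For $j=2$, this follows by applying the hypothesis to the induced $\tS_a$-module. Choose $v$ whose $a/j$ images under the powers of $w^j$ are independent. The first $la/j=m/e$ images of $v^{\otimes l}$ under $\sigma$ are multiples of distinct tensors in these vectors. So $c^e$ is full on $Y$, and~\eqref{eq:ind} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
By Lemma~\ref{lem:mult}, it remains to consider
\[
m\in\{10,12,14,15,16,18,21,25,27,35,49\}.
\]

\textbf{Case 1:} $m=16$. The character vanishes on the noncentral even powers of $c$. On the eight odd powers, its modulus is less than $\phi(1)/8$ by Proposition~\ref{prop:diff}. So every eigenvalue occurs.

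\textbf{Case 2:} $m$ has an odd prime divisor $a\ne p$. Take $a$ largest, and let $u_1,\dots,u_d$ be the lifts of order $a$ of the cycles of $c^d$. Their joint eigenvalues on $V$ are tuples in $(\mathbb Z/a)^d$, which $c$ rotates. As in~\eqref{eq:ind}, it suffices to find tuples with $d$ distinct rotations and with each possible coordinate sum. Multiplication of one coordinate by $j$ is induced by an element of sign $\left(\frac ja\right)$.

Let $a\in\{5,7\}$. An $a$-cycle acts nontrivially on every nonzero $\tA_a$-module. Taking eigenspaces successively, we find a tuple with no zero entry. If $d=2$, then $H_c=\tS_m$, so all such tuples occur. We use $(1,-1)$ and the nonzero multiples of $(2,-1)$.

If $d\in\{3,5,7\}$, all such tuples occur for which the product of the Legendre symbols has some fixed value. By appending entries $1$, it suffices to realize each sum and each sign by a nonconstant triple. Use the nonzero multiples of
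\[
(1,1,3),(1,1,4),(4,4,3)\ \text{ for }a=5,\qquad(1,1,5),(1,1,6),(2,2,4)\ \text{ for }a=7.
\]

Let $a=3$, so $d\ge4$. A $3$-cycle acts nontrivially on every nonzero $\tA_4$-module, so some tuple has at most one zero entry. If it has one, all its sign changes occur, and they suffice. Otherwise consider the tuples with $j$ consecutive entries $-1$ and all other entries $1$, where $0<j<d$. Their sums are $d+j$. For even $m$ they all occur. For $m=21,27$, those with $j$ of one parity occur, which is enough. For $m=15$ we have $p=5$, and Lemma~\ref{lem:sym}(2) lets us pass to $\hat V$, where they all occur.

\textbf{Case 3:} $(m,p)=(10,5),(12,3)$ or $(14,7)$. Lemma~\ref{lem:sym} reduces the claim to the $p$-part of $c$, which is full by Theorem~\ref{thm:KZ}.

In the remaining cases we use two standard facts. The product $J_2^{\otimes(p-1)}$ contains $J_p$. If $i,j\le p^t<i+j$, then $J_i\otimes J_j$ contains $J_{p^t}$.

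\textbf{Case 4:} $(m,p)=(18,3)$. Take $a=6$. Odd elements of $\tS_6$ act on $\tA_6=SL_2(9)$ as the field automorphism, up to inner automorphisms, and so fix no irreducible spin module. Thus $e\in\{2,6\}$. If $e=2$, conjugating $Y$ by a transposition in the first factor changes only $Y_1$, and makes $e=6$. Now $c^6$ is full on $Y$, which contains $J_2^{\otimes3}$.

\textbf{Case 5:} $(m,p)=(25,5),(27,3)$ or $(49,7)$. Take $d=p$, and let $c$ and $w$ be unipotent. By Theorem~\ref{thm:KZ} applied to $w^3$, and by Lemma~\ref{lem:green}, each $Y_i$ contains $J_7$ if $p=3$, contains $J_4$ if $p=7$, and is $J_2$ or $J_4$ if $p=5$. If $e=p$, then~\eqref{eq:ind} applies.

Let $e=1$ and $J_t\subseteq Y_1$. The submodule $J_{t-1}\subset J_t$ induces a $\sigma$-stable filtration of $J_t^{\otimes p}$. One layer consists of $p$ copies of $J_{t-1}^{\otimes(p-1)}$, permuted cyclically. So $c$ is full, unless $p=5$ and $Y_1=J_2$.

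In that case $Y_1$ extends to $\tS_5$. Let $Y\otimes\hat R$ be the sum of the $K$-submodules of $\hat V$ isomorphic to $Y$. An odd element of the $i$th copy of $\tS_5$ acts as its action on $Y_i$, tensored with an involution $\xi_i$ of $\hat R$. The $\xi_i$ anticommute, and $c=\sigma\otimes\rho$, where $\rho$ permutes them cyclically. By Lemma~\ref{lem:cliff}(2), $\rho$ has a block of size at least $4$ on $R$. The operator $(\sigma-1)^{20}=(w^{\otimes5}-1)^4$ has rank $2$ on the $32$-dimensional space $Y$, so $\sigma$ has a block $J_{22}$. Finally, $J_{22}\otimes J_4$ contains $J_{25}$.
\end{proof}

\subsection{Short cycles}

We shall use two remarks.
\begin{itemize}
\item[(R1)] Let $n\ge4$ and let $u\in\tS_n$ have odd prime order $q\ne p$. Then every nontrivial $q$th root of unity is an eigenvalue of $u$ on every nonzero $\tS_n$-module. Indeed, $u$ acts nontrivially and is conjugate to all its nontrivial powers.
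\item[(R2)] Let $h'$ be even and disjoint from $h$, with order in $S_n$ dividing that of $h$. If $h$ is full on some eigenspace of $h'$, then $hh'$ is full.
\end{itemize}

\begin{lemma}\label{lem:short}
\begin{enumerate}
\item Let $\alpha$ be $(6,3)$, $(9,3)$, or $(n)$ with $4\le n\le9$. Let $V$ be a non-basic irreducible $H_g$-module. Then $N(\gamma)V\ne0$ for every normalization $\gamma$, except possibly when $5\le n\le7$ and \textup{(P)} holds.
\item Elements of type $(9,1)$ or $(9,3)$ are full on all nonzero $\tS_n$-modules. If $p\ne3$, so are those of type $(9)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $n\le7$ we may assume $p\nmid n$. The tables show that the characters of $V$ and $V'$ agree on $\langle g\rangle$. Apply Lemma~\ref{lem:sym}(1) and (R1) to $\hat V$. For $n=8$, argue as in Case~1: Proposition~\ref{prop:diff} gives $|\phi|<\phi(1)/4$ on the four odd powers.

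Let $\alpha=(9)$ or $(6,3)$, and let $p\ne3$. By Lemma~\ref{lem:beta}(4), the self-associate $\tS_6$-module $e_3\hat V$ has an $\tA_6$-factor $\psi$ other than $4_b$. Table~\ref{tab:char} gives $\psi(1)-2\psi(3)+\psi(3^2)>0$. Hence a tuple $(0,\pm1,\pm1)$ occurs in $V$, and a $9$-cycle is full as in Case~2. For $\alpha=(6,3)$, the module $e_3V$ is itself self-associate. The $6$-cycle is full on it by (R1) and Lemmas~\ref{lem:beta}(2) and~\ref{lem:sym}(1), so (R2) applies.

Let $p=3$ and $\alpha=(9)$. Up to sign, $g$ lies in a subgroup $L_2(8)$ of $\tA_9$. Its irreducible Brauer characters have degrees $1,7,9$, and those of degree $9$ are projective. So $g$ is full unless only the degrees $1$ and $7$ occur. The character of degree $7$ is $-1$ at involutions and $0$ at $7$-elements. Since $\phi$ vanishes at involutions of type $(2^4,1)$, the two characters would occur equally often, and the ratio at a $7$-cycle would be $1/8$. Then $V$ would be basic, by Table~\ref{tab:char} and Theorem~\ref{thm:KT}.

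For $(9,3)$, and for $(6,3)$ with $p=3$, take $\beta$ supported in the long cycle. The $3$-cycle has an eigenvector in $(1-\beta)V$, so one of its eigenspaces has a non-basic factor. The long cycle is full on this factor, and (R2) applies. For the $6$-cycle we use here that the factor is self-associate, and that its $SL_2(9)$-constituents restrict to an element of type $(3,3)$ as $J_2\otimes J_3$.

(2) For non-basic irreducible modules, use (1) and restriction. For basic modules with $p\ne3$, use Lemma~\ref{lem:spec} and (R2), noting that the subset sums of $\{1,2,3,4\}$ cover $\mathbb Z/9$. For $p=3$, use Lemma~\ref{lem:cliff}.
\end{proof}

\section{Elements of Odd Order}\label{sec:odd}

\begin{proposition}\label{prop:odd}
Let $k$ be odd, and let $M$ be an $\tS_n$-module with $e_\gamma M\ne0$. Then $N(\gamma)M\ne0$ in each of the following cases:
\begin{enumerate}
\item $g$ has a fixed point;
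\item $n\ge5$, $M$ is irreducible, and $(p,M,\alpha)$ is not a starred entry of Table~\ref{tab:other}.
\end{enumerate}
\end{proposition}

\begin{proof}
We group the cycles of $g$, including fixed points, into \emph{pieces}. Each cycle of length $1$ or at least $11$ starts a piece. If $q\in\{3,5\}$ divides the length of one of these, attach all $q$-cycles to it. Of the remaining cycles, those of length $3$ or $9$ form one piece, those of length $5$ another, and those of length $7$ a third.

Lemma~\ref{lem:split} gives normalizations $\gamma_i$ of the pieces, and it suffices to show that $\prod_iN(\gamma_i)M\ne0$. Call a piece \emph{free} if $N(\gamma_i)$ is nonzero on every nonzero $\tS_B$-module, where $B$ is its set of points. Call it \emph{almost free} if this holds after one point is added to $B$. Call it \emph{principal} if $\gamma_i\in\tS_n$.

Elements of type $(5^2)$, $(7^2)$, $(9^2)$ are squares of good cycles. Type $(3^3)$ is always full, by Lemma~\ref{lem:short}(2) or Theorem~\ref{thm:KZ}. By (R1), (R2), Theorem~\ref{thm:cyc}, Lemma~\ref{lem:short}(2) and Table~\ref{tab:char}, every piece is therefore free, except possibly:
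\begin{itemize}
\item[(a)] a principal $(3)$ or $(5)$;
\item[(b)] a non-principal $(3)$, a principal $(3^2)$, a principal $(7)$ with $p\in\{3,7\}$, or $(9)$ with $p=3$.
\end{itemize}
The norms of the pieces in (a) have product $e_\gamma$. The pieces in (b) are almost free, by (R1), Lemma~\ref{lem:beta}(2) and (3), Theorem~\ref{thm:KZ} and Lemma~\ref{lem:short}(2).

Suppose that some piece is free. Starting from $e_\gamma M$, apply the remaining norms one at a time, leaving a free piece to the end. At each step the image is a nonzero module for the unused points. This proves (1). For (2), we may now assume that all pieces are in (a) or (b), and that at least one is in (b). There are at most three pieces.

\textbf{Case 1:} one piece. It has type $(3^2)$, $(7)$ or $(9)$. If $p\nmid k$, use Lemma~\ref{lem:beta}(2). If $p\mid k$, the element is full on non-basic irreducible modules, by Theorem~\ref{thm:KZ} and Lemma~\ref{lem:short}(1) with its proof.

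\textbf{Case 2:} two pieces, one of them a principal $(5)$. Then $W=e_5M\ne0$, so $M$ is not basic.

If the other piece is a non-principal $(3)$ and $p\ne5$, use Lemma~\ref{lem:seg}(1). If $p=5$, the nontrivial eigenspaces of the $3$-cycle on a non-basic irreducible $\tA_8$-module have dimension $10$ or $14$, and Lemma~\ref{lem:green} applies.

Let the other piece be $(3^2)$ with $p\ne3$, or $(7)$ with $p=3$. By Lemma~\ref{lem:beta}(4), the $\tS_7$-module $\beta M$ has a non-basic factor. So $\beta W\ne0$ by Lemma~\ref{lem:level}(1), and Lemma~\ref{lem:beta}(2) applies.

Otherwise the other piece is a $p$-element, with $p\in\{3,7\}$. If $W$ has a non-basic factor, use Case~1. If not, then $e_3W=0$. This is clear for $p=7$, and for $p=3$ it follows from Lemma~\ref{lem:level}(3) and (2). By Lemma~\ref{lem:seg}(2), the Clifford algebra acts faithfully on $W$. The norm of an almost free piece is nonzero in this algebra, because it is nonzero on a basic module for one more point.

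\textbf{Case 3:} two pieces, $(7)$ and one of $(3),(3^2),(9)$. Let $\gamma_1$ belong to the latter.

If $p=3$, take $\beta$ supported in the $7$-cycle. By Lemma~\ref{lem:beta}(2), we need $N(\gamma_1)\beta M\ne0$. For $(3^2)$ and $(9)$, this follows from $\beta M\ne0$ and almost freeness. For $(3)$, it follows from Lemma~\ref{lem:beta}(4).

Let $p=7$. For $(3^2)$, take $\beta$ supported in that piece, and use the almost freeness of $(7)$ in the same way. For a principal $(3)$, repeat the last paragraph of Case~2 with $W=e_3M$. For a non-principal $(3)$ and non-basic $M$, (R1) gives $N(\gamma_1)e_3'M\ne0$. So $N(\gamma_1)M$ has a non-basic factor, and Case~1 applies. For basic $M$, the norm of the $7$-cycle has nonzero image. The $3$-cycle has no eigenvalue $1$ on this image, and so has both of the others.

\textbf{Case 4:} three pieces, $(5)$, $(7)$ and one with normalization $\gamma_1$. Then $N(\gamma_1)e_5M\ne0$, by hypothesis or by almost freeness. Since $p\ne5$, the $\tS_{12}$-module $N(\gamma_1)M$ has a composition factor not killed by $e_5$. Apply Case~2 to it.
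\end{proof}

\section{Proof of Theorems~\ref{thm:S} and~\ref{thm:A}}\label{sec:main}

Let $V$ be an irreducible $H_g$-module, $n\ge5$. Until the last subsection, assume that $(p,V,\alpha)$ is in neither Table~\ref{tab:ss} nor Table~\ref{tab:other}.

We first prove~\eqref{eq:crit}. Let $e_\gamma V\ne0$. Lemma~\ref{lem:sym}(1) and Proposition~\ref{prop:odd} give $N(\gamma)\hat V\ne0$. By Lemma~\ref{lem:sym}(2), we may assume that the parts of $\alpha$ are distinct and that (P) fails. In particular, $e_\gamma=1$. Let $m$ be the largest part.

\subsection{The case where $V$ is basic and $m\le9$}

Suppose that $E$ has a nondegenerate $g$-invariant subspace of odd dimension on which $g$ has determinant $1$. The product $\omega$ of an orthogonal basis of it is odd and invertible, and $g\omega g^{-1}=\sgn(g)\omega$. So $g$ acts by similar operators on $V$ and $V'$, and we are done.

Lemma~\ref{lem:cliff}(1) provides such a subspace unless all parts have the same $p$-part. If that $p$-part is nontrivial, then $\alpha=(n)$ or $\alpha=(6,3)$, and these are in the tables. So let $p\nmid k$. The fixed space of $g$ in $F^n$ is nondegenerate of dimension $\ell(\alpha)$, and meets $E$ in a hyperplane. If $\ell(\alpha)\ge3$, this hyperplane contains a non-isotropic vector, which spans the required subspace. If $\alpha=(a,b)$, it is spanned by a vector of norm $abn$.

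We are left with the situation of Lemma~\ref{lem:spec}. Listing the products in that lemma gives all $k$ eigenvalues for $(8,4)$ and $(9,6)$, and the numbers in Table~\ref{tab:ss} for all the other types. For example, let $\alpha=(9,8)$. The subset sums of $\{1,2,3\}$ cover seven residues modulo $8$. Among the subset sums of $\{1,2,3,4\}$ modulo $9$, six residues arise from subsets of both parities and three from one parity only. This gives $6\cdot8+3\cdot7=69$ eigenvalues.

\subsection{The general case}

Now $m\ge10$, or $V$ is not basic. We dispose first of $m<s$. If $p\ne3$, then $\alpha=(3,2)$ or $(3,2,1)$, and the non-basic modules outside Table~\ref{tab:other} satisfy $V\cong V'$. If $p=3$, then $\alpha=(4,1)$, $(4,2)$ or $(4,2,1)$. The tables give $\phi(g^2)=0$, $|\phi(g)|\le\sqrt2$ and $\phi(1)\ge6$, so $g$ is full.

Let $m\ge s$, and write $g=g_1g_2$. Here $g_1\in\tS_B$ consists of the $m$-cycle and those cycles of length $3$ or $5$ whose length divides $m$, and $g_2$ consists of the other cycles. Put $h_i=g_i$ if $g_i$ is even, and $h_i=g_i^2$ otherwise. Take $\gamma_1,\gamma_2,\Gamma$ from Lemma~\ref{lem:split}, and put $W=N(\gamma_2)V$.

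A part isolated for $h_2$ is isolated for $g$, so $e_{\gamma_2}=1$. By Lemma~\ref{lem:sym} and Proposition~\ref{prop:odd}(1), $W\ne0$.

If $m\le9$, then $W$ has a non-basic $\tA_B$-factor. To see this, let $e\in T_B$ be $e_3$ if $p\ne3$, and $e_5$ if $p=3$. Then $e\hat V$ is a nonzero self-associate module for the points outside the support of $e$. Either $h_2$ fixes one of these points, or $(p,m)=(3,5)$ and $h_2$ is a $2$-element. In both cases, the same two results give $N(\gamma_2)e\hat V\ne0$. The claim follows, since $\tS_B$ centralizes $\gamma_2$.

Let $\delta$ be a normalization of $g_1$, with $\delta=\gamma_1$ if $g_1$ is even and $\delta^2=\gamma_1$ if $g_1$ is odd. If $m\ge10$, then $N(\delta)$ is nonzero on every irreducible $\langle\tA_B,g_1\rangle$-module, by Theorem~\ref{thm:cyc} and (R2). If $m\le9$, it is nonzero on every non-basic one, by Lemma~\ref{lem:short}(1) and the failure of (P). There are three possibilities.
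\begin{itemize}
\item Both $g_i$ are even. Then $N(\Gamma)V=N(\delta)W\ne0$.
\item The element $g_1$ is odd. On $W$, the element $\gamma$ has square $\gamma_1$ and induces the same automorphism of $\tA_B$ as $\delta$. So $W$ becomes an $\tS_B$-module on which $\delta$ acts as $\gamma$. Hence $N(\Gamma)V=(1+\gamma)N(\gamma_1)W\ne0$.
\item The element $g_1$ is even and $g_2$ is odd. Then $\eta=\gamma\gamma_1^{-1}$ has square $1$ on $W$, and a transposition in $\tS_B$ interchanges its two eigenspaces. So $(1+\eta)W$ is nonzero, and has a non-basic factor if $W$ does. Hence $N(\Gamma)V=N(\delta)(1+\eta)W\ne0$.
\end{itemize}
This proves~\eqref{eq:crit}.

\subsection{The remaining roots}

We drop the assumptions that the parts are distinct and that (P) fails. Let $\gamma=\theta^{-1}g$ satisfy $e_\gamma V=0$. By Lemma~\ref{lem:level}, this means that $V$ is basic and $e_\gamma\ne1$, or that $V$ is second basic and $e_\gamma=e_3e_5$.

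If $p$ is not an isolated part, then $e_\gamma$ is invertible on the $\theta$-eigenspace, so $\theta$ is not an eigenvalue. Otherwise write $\gamma=u\gamma'$, where $u$ is the $p$-part. If $e_{\gamma'}V=0$, then again $\theta$ is not an eigenvalue.

Suppose that $e_{\gamma'}V\ne0$. We claim that $\theta$ has multiplicity $p-1$ in the minimal polynomial. Since $N(\gamma)V=0$, we must show that
\[
(u-1)^{p-2}N(\gamma')V\ne0 .
\]
We have $N(\gamma')V\ne0$ by~\eqref{eq:crit}, because no entry of the tables has three fixed points. Let $C$ be the complement of the support of $e_{\gamma'}$. By Lemma~\ref{lem:level}(2), $T_C$ acts on $e_{\gamma'}\hat V$ through its Clifford quotient.

If $C$ contains another cycle besides $u$, the construction in Lemma~\ref{lem:cliff}(1) gives a $p$-dimensional nondegenerate space $U$ fixed pointwise by $\gamma'$. The simple algebra $\Cl_0(U)$ contains $u$ and acts on $N(\gamma')V$. The claim follows from Lemma~\ref{lem:cliff}(2).

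Otherwise $\alpha=(5,3)$ and $N(\gamma')=e_{\gamma'}$. The element $(u-1)^{p-2}$ is nonzero in the Clifford quotient by Lemma~\ref{lem:cliff}(2), and hence on $e_{\gamma'}\hat V$ by Lemma~\ref{lem:seg}(2). An odd element centralizes both $u$ and $e_{\gamma'}$, so it is nonzero on $e_{\gamma'}V$.

We have now found the multiplicity of every root of $f_k$. These multiplicities are those of the polynomials (1)--(4).

\subsection{The exceptional cases}

Table~\ref{tab:ss} was obtained above. In Table~\ref{tab:other}, the entries with $p\nmid k$ follow from the character tables; for degree $4$ they are the reductions of the polynomials in~\cite{PVS}. The entries with $k=p\ge5$ follow from Lemma~\ref{lem:green}. Only the basic modules with $p=3$ remain.

For $n=6$, the basic $\tA_6$-modules have dimension $2$, and the basic $\tS_6$-module is self-associate. This gives the entry $(3,3)$, and the entry $(6)$ by Lemma~\ref{lem:sym}(1).

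For $\alpha=(9)$, the restriction to $L_2(8)$ is self-dual with factors of dimensions $1$ and $7$, so it splits. The degree is therefore at most $7$. It is at least $7$ because $g^3$ is full.

For $\alpha=(6,3)$, the $2$-part of $g$ splits $E/\operatorname{rad}E$ into eigenspaces of dimensions $3$ and $4$. The $3$-part $u$ acts on them as $J_3$ and $J_2\oplus J_2$. On the second space it therefore lies in one factor of $\operatorname{Spin}_4=SL_2\times SL_2$. So $u$ acts on the two eigenspaces of the $2$-part in $V$ as $J_2\otimes J_2$ and $J_2\oplus J_2$. The largest blocks have sizes $3$ and $2$.

This proves Theorem~\ref{thm:A}, and Theorem~\ref{thm:S} for odd $g$. For even $g$, an irreducible $\tS_n$-module lying over $V$ gives the same minimal polynomial as $\hat V$. Only the unstarred entries need further comment. For these $p\nmid k$, and Lemma~\ref{lem:sym}(1) and Proposition~\ref{prop:odd} give~\eqref{eq:crit} for $\hat V$. Formulas (1)--(4) follow. \qed

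\section{Concluding Remarks}

The results transfer to the other double cover of $S_n$ on multiplying odd elements by $\sqrt{-1}$. We have not treated Problem~\ref{prob:TZ} for the modular representations of $S_n$ and $A_n$ themselves. There the trivial module has character ratio $1$, so an analogue of Theorem~\ref{thm:r} would have to keep track of individual composition factors.

Proposition~\ref{prop:diff} is attained by the basic modules. We do not know the optimal exponent in Theorem~\ref{thm:r}. The basic module gives $r_m\ge2^{(1-m)/2}$, and equality can fail, since $r_7=1/6$ for $p=3$.

\begin{problem}
For fixed $p$, is $r_m=2^{(1-m)/2}$ for all sufficiently large odd $m$ prime to $p$?
\end{problem}

\begin{table}[H]
\centering
\caption{Exceptions with $V$ basic and $p\nmid k$. The minimal polynomial has simple roots, given by Lemma~\ref{lem:spec}.}\label{tab:ss}
\begin{tabular}{|c|c|l|l|}
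\hline
$n$ & $p$ & $\alpha$ & respective degrees\\ \hline
$5,6,7,8$ & $p\nmid n$ & $(5),(6),(7),(8)$ & $2,4,4,7$\\
$9$ & $p\neq3$ & $(9)$ & $7$ or $8$\\ \hline
$5$ & $5$ & $(4,1),(3,2)$ & $2,2$\\
$6$ & $3$ & $(5,1),(4,2)$ & $2,2$\\
$7$ & $7$ & $(6,1),(5,2),(4,3)$ & $4,4,4$\\
$9$ & $3$ & $(8,1),(7,2),(5,4)$ & $7,8,8$\\
$10$ & $5$ & $(9,1)$ & $7$ or $8$\\
$10$ & $5$ & $(8,2),(7,3),(6,4)$ & $7,8,8$\\
$11$ & $11$ & $(9,2),(8,3),(7,4),(6,5)$ & $15,14,16,16$\\
$12$ & $3$ & $(7,5)$ & $16$\\
$13$ & $13$ & $(9,4),(8,5),(7,6)$ & $30,28,30$\\
$14$ & $7$ & $(9,5),(8,6)$ & $30,22$\\
$15$ & $3,5$ & $(8,7)$ & $50$\\
$17$ & $17$ & $(9,8)$ & $69$\\ \hline
\end{tabular}
\end{table}

\begin{table}[H]
\centering
\caption{The other exceptions. Degrees refer to the irreducible constituents of $V|_{\tA_n}$.}\label{tab:other}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|l|l|}
\hline
$V$ & $p$ & $\alpha$ & minimal polynomial\\ \hline
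basic & $5$ & $(5)^*$ & $(x-\varepsilon)^2$\\
 & $7$ & $(7)^*$ & $(x-\varepsilon)^4$\\
 & $3$ & $(3,3)^*$ & $(x-\varepsilon)^2$\\
 & $3$ & $(6)$ & $(x^2-\varepsilon)^2$\\
 & $3$ & $(9)^*$ & $(x-\varepsilon)^7$\\
 & $3$ & $(6,3)$ & $(x^2-\varepsilon)^2(x\pm\sqrt\varepsilon)$\\ \hline
non-basic, degree $4$ & $\ge5$ & $(5)^*,(5,1)^*$ & $f_5/f_1$\\
 & $\ge5$ & $(3,3)^*$ & $f_3/f_1$\\
 & $\ge5$ & $(6)$ & $f_6/f_2$\\
 & $\ge5$ & $(3,2),(3,2,1)$ & $(x^2+1)(x^2\pm\sqrt3\,x+1)$\\ \hline
degree $6$ & $3$ & $(7)^*$ & $f_7/f_1$\\ \hline
\end{tabular}
\end{table}

\begin{table}[H]
\centering
\caption{Spin characters of $\tA_5,\tA_6,\tA_7$ at elements of odd order, averaged over conjugation by $\tS_n$~\cite{Atlas,MAtlas}. Bracketed degrees occur only in positive characteristic. The irreducible Brauer characters are $2,6;\ 2,6;\ 4,6,36$ for $p=3$, and $2,4;\ 4_a,4_b,10;\ 4,14,20_a,20_b$ for $p=5$. For $n=p=7$ they are $4,14,16,20_b$.}\label{tab:char}
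\small\setlength{\tabcolsep}{4pt}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|ccc|cccccc|ccccccc|}
\hline
 & \multicolumn{3}{c|}{$n=5$} & \multicolumn{6}{c|}{$n=6$} & \multicolumn{7}{c|}{$n=7$}\\
type & $2$&$4$&$6$ & $4_a$&$4_b$&$8$&$10$&$[2]$&$[6]$ & $4$&$14$&$20_a$&$20_b$&$36$&$[6]$&$[16]$\\ \hline
$3$ & $-1$&$1$&$0$ & $-2$&$1$&$-1$&$1$&& & $-2$&$2$&$-4$&$2$&$0$&&$-2$\\
$3^2$ & && & $1$&$-2$&$-1$&$1$&& & $1$&$-1$&$-1$&$2$&$0$&&$-2$\\
$5$ & $-\frac12$&$-1$&$1$ & $-1$&$-1$&$\frac12$&$0$&$-\frac12$&$1$ & $-1$&$-1$&$0$&$0$&$1$&$1$&$1$\\
$7$ & && & &&&&& & $\frac12$&$0$&$-1$&$-1$&$1$&$-1$&\\ \hline
\end{tabular}
\end{table}

\end{document}
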